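# Short proofs of blow-up on a compact set and of $H^4$ well-posedness for the fourth-order Schrödinger equation with complex coefficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Zhang proved that, for $(N-8)\alpha\le 8$, the equation $iu_t+\Delta^2u+\mu\Delta u+\lambda|u|^\alpha u=0$ is locally well posed in $H^4(\mathbb R^N)$. When $\operatorname{Im}\lambda<0$, they also constructed solutions that blow up exactly on any given compact set. We give short, independent proofs of both results. The blow-up proof uses only the explicit solution of a Bernoulli equation, Sobolev's inequality and one contraction. It works for every $\alpha>0$ in every dimension. The well-posedness proof treats all dimensions and all subcritical and critical powers with a single contraction.

## 1. Introduction

Let $N\ge1$, $\alpha>0$, $\lambda\in\mathbb C$ and $f(u)=|u|^\alpha u$. We study

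$$
iu_t+Lu+\lambda f(u)=0,\qquad x\in\mathbb R^N. \tag{1.1}
$$

The main case is $L=\Delta^2+\mu\Delta$ with $\mu\in\{0,\pm1\}$.

**Theorem A (blow-up).** *Let $L=P(-i\nabla)$, where $P$ is a real polynomial of degree at most $4$. Let $\operatorname{Im}\lambda<0$, let $n\ge4$ be an integer, and let $K\subset\mathbb R^N$ be nonempty and compact. There exist $T\in(0,1)$ and a solution*
$$u\in C([-T,0),H^n)\cap C^1([-T,0),L^2)$$
*of (1.1) with the following properties.*

1. *If $x_0\in K$ and $r>0$, then $\|u(t)\|_{L^2(|x-x_0|<r)}\to\infty$ as $t\uparrow0$.*
2. *If $U\supset K$ is open, then $\|\Delta^2u(t)\|_{L^2(U)}\to\infty$ and $\|u_t(t)\|_{L^2(U)}\to\infty$ as $t\uparrow0$.*
3. *If $\Omega$ is open and $\overline\Omega\cap K=\emptyset$, then $\|u(t)\|_{H^4(\Omega)}$ and $\|u_t(t)\|_{L^2(\Omega)}$ are bounded on $[-T,0)$.*

Call $(a,b)$ *admissible* if $2\le a,b\le\infty$, $\frac4a+\frac Nb=\frac N2$ and $(a,b,N)\ne(2,\infty,4)$.

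**Theorem B (well-posedness).** *Let $L=\Delta^2+\mu\Delta$ with $\mu\in\{0,\pm1\}$, and let $(N-8)\alpha\le8$. For each $\phi\in H^4$, equation (1.1) has a unique maximal solution $u\in C((-T_*,T^*),H^4)$ with $u(0)=\phi$. Moreover:*

1. *Suppose $T^*<\infty$. If $(N-8)\alpha<8$, then $\|u(t)\|_{H^4}\to\infty$ as $t\uparrow T^*$. If $(N-8)\alpha=8$, then*
$$\|u\|_{L^\gamma((0,T^*),L^\nu)}=\infty,\qquad \gamma=\tfrac{2N-8}{N-8},\quad \nu=\tfrac{2N(N-4)}{(N-8)^2}.$$
*The analogous statements hold at $-T_*$.*
2. *$u\in W^{1,a}_{\rm loc}((-T_*,T^*),L^b)$ for every admissible $(a,b)$.*
3. *Let $\phi_k\to\phi$ in $H^4$, and let $I\subset(-T_*,T^*)$ be a compact interval. The corresponding solutions $u_k$ exist on $I$ for large $k$. They converge to $u$ in $C(I,H^4)$ and in $W^{1,a}(I,L^b)$ for every admissible $(a,b)$.*

### Previous results

For $L=\Delta$, blow-up of this type was constructed by Cazenave, Martel and Zhao [CMZ] and by Kawakami and Machihara [KM]. Cazenave, Han and Martel [CHM] obtained arbitrary compact blow-up sets for $(N-2)\alpha<4$.

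Liu and Zhang [LZ, Theorem 1.3] proved Theorem A for $L=\Delta^2+\mu\Delta$, $n=4$ and $(N-8)\alpha\le8$. Following [CHM], they refine an ODE profile by repeatedly inverting the linearized ODE. They then solve a sequence of Cauchy problems, bound the solutions by energy and Strichartz estimates, and pass to the limit by compactness.

Theorem B is [LZ, Theorems 1.1 and 1.2]. The proof there follows Kato [K] and Cazenave, Fang and Han [CFH]. It has separate arguments for $N\le8$, for subcritical powers with $N\ge9$, and for the critical power. I know of no simpler proofs of these theorems in the literature.

### What is new

The proof of Theorem A (Sections 2–4) makes two simplifications.

* We regard $iLV/V$ as a given potential and solve the resulting nonlinear ODE exactly. When this is iterated, the error is the difference of two successive potentials times $V$. There is no linearized ODE to invert and no Taylor remainder to estimate.
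* We correct the approximate solution by a single contraction that starts at the singular time. The solution never vanishes, so $f$ is smooth wherever it is evaluated.

This proof needs no Cauchy theory, Strichartz estimates, compactness, or case distinctions in $\alpha$ or $N$. It also removes the restriction $(N-8)\alpha\le8$ of [LZ] and, for $L=\Delta$, the restriction $(N-2)\alpha<4$ of [CHM].

The statement of Theorem B is not new. Its proof (Section 5) splits $|u|^\alpha$ into a bounded part and a small part. This device is used for uniqueness in [C, Proposition 4.2.5], [CFH] and [LZ]. Here it also gives existence and the $H^4$ estimates. The three cases of [LZ] become one, and all estimates in $W^{4,\rho}$ and Besov spaces disappear.

Several ideas are borrowed.

* The leading profile and the use of a high-order approximate solution come from [CMZ, CHM].
* Solving from the singular time for a remainder that vanishes to high order is the Fuchsian method, used for wave equations in [KL, KV].
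* Nonvanishing solutions in weighted spaces are due to Cazenave and Naumkin [CN]; see [PRR] for the biharmonic equation.
* Integrating the equation as an ODE, with the dispersive term as a coefficient, appears in work on large-time asymptotics such as [CHN].
* Differentiating in time and contracting in a weaker metric are due to Kato [K]. Inequality (5.9) is taken from [CFH].

**Notation.** We write $\langle x\rangle=(1+|x|^2)^{1/2}$ and $\|\cdot\|_p=\|\cdot\|_{L^p}$. The symbol $\partial^\beta$ denotes a spatial derivative, and $a\asymp b$ means $ca\le b\le Ca$. Derivatives of $f$ are taken in the real sense. The map $f$ is $C^1$ on $\mathbb C$ and smooth away from $0$, and

$$
|f'(\zeta)|\le(\alpha+1)|\zeta|^\alpha,\qquad |f^{(m+1)}(\zeta)|\le C_m|\zeta|^{\alpha-m}\quad(\zeta\ne0). \tag{1.2}
$$

## 2. An approximate solution

Put $v(s)=c_0u(-s)$, where $c_0^\alpha=-\alpha\operatorname{Im}\lambda$. Equation (1.1) becomes

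$$
v_s+iLv+\kappa f(v)=0\quad(s>0),\qquad \kappa=i\lambda c_0^{-\alpha},\quad \operatorname{Re}\kappa=1/\alpha. \tag{2.1}
$$

Every closed set is the zero set of a smooth nonnegative function. So we may choose a smooth $Z\ge0$ that vanishes exactly on $K$ and equals $1$ outside a ball. Set

$$
A(x)=\langle x\rangle^{\alpha N}e^{-1/Z(x)},\qquad h(s,x)=s+A(x),\qquad 0<s\le1,
$$

with $A=0$ on $K$. The function $A$ is smooth and vanishes to infinite order on $K$. For all $\beta$ and all $\varepsilon\in(0,1)$,

$$
cs\langle x\rangle^{\alpha N}\le h\le2\langle x\rangle^{\alpha N},\qquad 
|\partial^\beta h|\le C_{\beta,\varepsilon}\,s^{-\varepsilon}\langle x\rangle^{-|\beta|}\,h. \tag{2.2}
$$

Outside the ball this is clear. Inside it, use $h\ge s$ and
$$|\partial^\beta A|\le CZ^{-2|\beta|}e^{-1/Z}\le CA^{1-\varepsilon}\le Cs^{-\varepsilon}h.$$

For integers $j,k\ge0$, let $\mathcal B_{j,k}$ be the space of functions $z$ on $(0,1]\times\mathbb R^N$ such that every $\partial^\beta z$ is continuous and

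$$
|\partial^\beta z|\le C_{\beta,\varepsilon}\,s^{j-\varepsilon}\langle x\rangle^{-k-|\beta|}\qquad\text{for all }\beta\text{ and all }\varepsilon>0 .
$$

Write $\mathcal B=\mathcal B_{0,0}$. The product and chain rules give the following facts.

**(a)** $\mathcal B$ is an algebra, and each $\mathcal B_{j,k}$ is an ideal in it. Integration $\int_0^s$ raises $j$ by one. A spatial derivative raises $k$ by one.

**(b)** Suppose $z,\tilde z\in\mathcal B$ take values in a compact real interval near which $F$ is smooth. Then
$$F(z)-F(\tilde z)=(z-\tilde z)\int_0^1F'(\tilde z+\theta(z-\tilde z))\,d\theta\in(z-\tilde z)\,\mathcal B.$$

**(c)** By (2.2), $\nabla\log h\in\mathcal B$ and $s/h\in\mathcal B$. In particular, division by $h$ maps $\mathcal B_{j+1,k}$ into $\mathcal B_{j,k}$.

**Lemma 1.** *For every integer $J\ge0$ there are $z\in\mathcal B_{1,0}$ and $g\in\mathcal B_{J,J}$ such that $V=h^{-\kappa}e^z$ satisfies*
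$$V_s+iLV+\kappa f(V)=gV.$$

*Proof.* Given $q\in\mathcal B$, define

$$
Q=\int_0^sq\,d\sigma,\qquad H=A+\int_0^se^{-\alpha\operatorname{Re}Q}\,d\sigma,\qquad V_q=e^{-Q}H^{-\kappa}.
$$

Since $|V_q|^\alpha=H_s/H$, the function $V_q$ solves the Bernoulli equation

$$
\partial_sV_q+qV_q+\kappa f(V_q)=0. \tag{2.3}
$$

Because $Q$ is bounded, $H/h$ takes values in a compact subinterval of $(0,\infty)$. Also
$$H/h=1+h^{-1}\int_0^s(e^{-\alpha\operatorname{Re}Q}-1)\,d\sigma\in\mathcal B.$$
We have $V_q=h^{-\kappa}e^{z_q}$, where $z_q=-Q-\kappa\log(H/h)$.

For $q,\tilde q\in\mathcal B$, facts (a)–(c) give

$$
q-\tilde q\in\mathcal B_{j,j}\ \Rightarrow\ Q-\tilde Q\in\mathcal B_{j+1,j}\ \Rightarrow\ H-\tilde H\in\mathcal B_{j+2,j}\ \Rightarrow\ z_q-z_{\tilde q}\in\mathcal B_{j+1,j}. \tag{2.4}
$$

Taking $j=0$ and $\tilde q=0$, for which $z_{\tilde q}=0$, shows that $z_q\in\mathcal B_{1,0}$.

Now put $\Psi(q)=iLV_q/V_q$. This is a fixed polynomial in the functions
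$$\partial^\beta(z_q-\kappa\log h),\qquad 1\le|\beta|\le4,$$
all of which lie in $\mathcal B$. Hence $\Psi$ maps $\mathcal B$ into itself. By (2.4) and (a),

$$
q-\tilde q\in\mathcal B_{j,j}\ \Rightarrow\ \Psi(q)-\Psi(\tilde q)\in\mathcal B_{j+1,j+1}.
$$

Let $q_0=0$ and $q_{j+1}=\Psi(q_j)$. By induction, $g=q_{J+1}-q_J\in\mathcal B_{J,J}$. By (2.3), $V=V_{q_J}$ satisfies the required equation. ∎

The function $z$ and each of its spatial derivatives are bounded and tend to $0$ uniformly as $s\to0$. Thus $|V|\asymp h^{-1/\alpha}$. Also $\partial^\beta V/V\in\mathcal B$, as in the proof. With (2.2), we get, uniformly in $x$,

$$
\begin{gathered}
c\langle x\rangle^{-N}\le|V|\le Cs^{-1/\alpha}\langle x\rangle^{-N},\qquad |\partial^\beta V|\le C_{\beta,\varepsilon}s^{-\varepsilon}|V|,\\
s|V|^\alpha\le1+o(1)\quad\text{as }s\to0.
\end{gathered} \tag{2.5}
$$

By dominated convergence, $V\in C((0,1],H^n)$ for every $n$.

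## 3. The exact solution

We may assume $n\ge8N$. For $0<s\le1$, write $D=s^{1/3}\nabla$ and

$$
\|w\|_{X_s}=\sum_{3|\gamma|+|\beta|\le n}\|x^\gamma D^\beta w\|_2 .
$$

These are equivalent norms on one space $X\subset H^n$, which is a separable Hilbert space up to equivalence of norms.

**Lemma 2.** *There is a constant $C_0=C_0(N,n,P)$ such that, for $0<\sigma\le s\le1$,*

$$
\|e^{-i(s-\sigma)L}w\|_{X_s}\le C_0(s/\sigma)^{n/3}\|w\|_{X_\sigma}, \tag{3.1}
$$

$$
|D^\beta w|\le C_0\,s^{-N/3}\langle x\rangle^{-N}\|w\|_{X_s}\qquad(|\beta|\le n/2). \tag{3.2}
$$

*The group $e^{-i\tau L}$ is strongly continuous on $X$.*

*Proof.* By the Fourier transform,
$$x_je^{-i\tau L}=e^{-i\tau L}\big(x_j+\tau(\partial_jP)(-i\nabla)\big).$$
For $|\tau|\le s$, the operator $\tau(\partial_jP)(-i\nabla)$ is a polynomial of degree at most $3$ in $D$ with bounded coefficients. Also $[D_k,x_j]=s^{1/3}\delta_{jk}$. Hence

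$$
x^\gamma D^\beta e^{-i\tau L}=e^{-i\tau L}\sum_{3|\gamma'|+|\beta'|\le3|\gamma|+|\beta|}c_{\gamma'\beta'}\,x^{\gamma'}D^{\beta'},
$$

where the coefficients are polynomial in $\tau$ and bounded for $|\tau|\le s\le 1$. Since $e^{-i\tau L}$ is a strongly continuous unitary group on $L^2$ and $\|w\|_{X_s}\le(s/\sigma)^{n/3}\|w\|_{X_\sigma}$, we obtain (3.1) and strong continuity.

For (3.2), apply the embedding $H^N\subset L^\infty$ to $x^\gamma D^\beta w$ with $|\gamma|\le N$. All the resulting terms occur in the norm, because $3N+N+n/2\le n$. ∎

We now fix the parameters. Set

$$
M=n+2C_0|\kappa|(\alpha+2),
$$

choose an integer $J\ge M+1+1/\alpha$, and take $V$ and $g$ from Lemma 1. By (2.5), the error $E=gV$ satisfies $|x^\gamma\partial^\beta E|\le Cs^M\langle x\rangle^{-N}$ whenever $3|\gamma|+|\beta|\le n$. Thus

$$
E\in C((0,1],X),\qquad \|E(s)\|_{X_s}\le Cs^M. \tag{3.3}
$$

The constant $\alpha+2$ in the next lemma does not depend on $J$. This is why $M$ could be chosen before $J$.

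**Lemma 3.** *If $s$ is small enough and $\|w\|_{X_s},\|\tilde w\|_{X_s}\le s^M$, then*

$$
\|f(V(s)+w)-f(V(s)+\tilde w)\|_{X_s}\le\frac{\alpha+2}{s}\,\|w-\tilde w\|_{X_s}.
$$

*Proof.* By integration along the segment from $\tilde w$ to $w$, it suffices to prove
$$\|f'(v)y\|_{X_s}\le(\alpha+2)s^{-1}\|y\|_{X_s}$$
for $v=V+w$ with $\|w\|_{X_s}\le s^M$, and for all $y\in X$. By (2.5) and (3.2),

$$
|D^\beta w|\le Cs|V|\quad(|\beta|\le n/2),\qquad |D^\beta V|\le Cs^{1/4}|V|\quad(1\le|\beta|\le n). \tag{3.4}
$$

In particular, $|v|=(1+O(s))|V|$. So $v$ does not vanish for small $s$, and (1.2) and (2.5) give

$$
|f'(v)|\le\frac{\alpha+1+o(1)}s,\qquad |f^{(m+1)}(v)|\le\frac Cs\,|V|^{-m}.
$$

Let $3|\gamma|+|\beta|\le n$. By the chain rule, $D^\beta(f'(v)y)-f'(v)D^\beta y$ is a finite sum of terms bounded by

$$
\frac Cs\,|D^{\beta_0}y|\prod_{i=1}^m\frac{|D^{\beta_i}v|}{|V|},
$$

where $m\ge1$, $\beta_0+\dots+\beta_m=\beta$ and $|\beta_1|\ge\dots\ge|\beta_m|\ge1$.

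If $|\beta_1|\le n/2$, then (3.4) bounds such a term by $Cs^{-3/4}|D^{\beta_0}y|$.

If $|\beta_1|>n/2$, then all the other indices, including $\beta_0$, have order less than $n/2$. Split $D^{\beta_1}v=D^{\beta_1}V+D^{\beta_1}w$, and in the second part apply (3.2) to $y$. This bounds the term by

$$
Cs^{-3/4}|D^{\beta_0}y|+Cs^{-1-N/3}\|y\|_{X_s}|D^{\beta_1}w| .
$$

Multiply by $x^\gamma$, take $L^2$ norms and sum. Since $\|w\|_{X_s}\le s^M$, we obtain

$$
\|f'(v)y\|_{X_s}\le\Big(\frac{\alpha+1+o(1)}s+Cs^{-3/4}\Big)\|y\|_{X_s}.
$$

This proves the lemma. ∎

**The contraction.** Consider the Banach space of those $w\in C((0,T],X)$ for which
$$\|w\|_*=\sup_{0<s\le T}s^{-M}\|w(s)\|_{X_s}<\infty.$$
On its closed unit ball, for small $T$, define

$$
\Phi w(s)=-\int_0^se^{-i(s-\sigma)L}\big[\kappa\big(f(V+w)-f(V)\big)+E\big](\sigma)\,d\sigma .
$$

The bracket is continuous in $L^2$. By Lemma 3 and (3.3) it is bounded in $X$, so it is weakly continuous in $X$. The integral is therefore a Bochner integral in $X$, and $\Phi w\in C((0,T],X)$.

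By (3.1), Lemma 3 and the choice of $M$,

$$
\begin{aligned}
\|\Phi w(s)-\Phi\tilde w(s)\|_{X_s}
&\le C_0|\kappa|(\alpha+2)\,\|w-\tilde w\|_*\int_0^s(s/\sigma)^{n/3}\sigma^{M-1}\,d\sigma\\
&=\frac{C_0|\kappa|(\alpha+2)}{M-n/3}\,s^M\|w-\tilde w\|_*\le\tfrac12s^M\|w-\tilde w\|_* .
\end{aligned}
$$

By (3.1) and (3.3), $\|\Phi0\|_*\le CT\le\frac12$ for small $T$. So $\Phi$ is a contraction of the unit ball and has a fixed point $w$.

The function $v=V+w$ belongs to $C((0,T],H^n)$ and solves (2.1). By the equation, it also belongs to $C^1((0,T],L^2)$.

## 4. The blow-up set

By (3.2), $|\partial^\beta w|\le Cs\langle x\rangle^{-N}$ for $|\beta|\le4$. After decreasing $T$, (2.5) therefore gives

$$
|v|\asymp h^{-1/\alpha},\qquad |Lv|\le Cs^{-1/2}|v|. \tag{4.1}
$$

**Property 3.** On $\Omega$ we have $A\ge c\langle x\rangle^{\alpha N}$. Hence $|\partial^\beta h|\le C_\beta h$ there, uniformly in $s$. Since $v=h^{-\kappa}e^z+w$ and $z$ has bounded spatial derivatives,
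$$|\partial^\beta v|\le C\langle x\rangle^{-N}\quad\text{on }(0,T]\times\Omega,\qquad|\beta|\le4.$$
By (2.1), the same bound holds for $v_s$. As $\langle x\rangle^{-N}\in L^2$, property 3 follows. By dominated convergence, $v$ and $v_s$ even extend continuously to $s=0$ in $H^4(\Omega)$ and $L^2(\Omega)$, respectively.

**Property 1.** Let $x_0\in K$, let $k>\alpha N$, and put $B_s=\{|x-x_0|<s^{1/k}\}$. Since $A$ vanishes to infinite order at $x_0$, we have $h\asymp s$ on $B_s$. Thus

$$
\|v(s)\|_{L^2(B_s)}\ge c\,s^{-\frac1\alpha+\frac N{2k}}\to\infty\qquad(s\to0). \tag{4.2}
$$

**Property 2.** For small $s$ we have $B_s\subset U$. By (2.1) and (4.1),
$$|v_s|\ge(cs^{-1}-Cs^{-1/2})|v|\ge|v|\quad\text{on }B_s.$$
So (4.2) gives $\|v_s\|_{L^2(U)}\to\infty$.

Finally, take $\chi\in C_c^\infty(U)$ equal to $1$ near $K$. Poincaré's inequality, applied four times, and Plancherel's theorem give

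$$
\|\chi v\|_2\le C\|\Delta^2(\chi v)\|_2\le C\|\Delta^2v\|_{L^2(U)}+C\|[\Delta^2,\chi]v\|_2 .
$$

The commutator has order three and its coefficients are supported away from $K$, so the last term is bounded by property 3. The left side tends to infinity by (4.2). This completes the proof of Theorem A. ∎

## 5. Proof of Theorem B

This section is independent of Sections 2–4 and uses its own notation. We consider only $t\ge0$, since $\overline{u(-t)}$ solves (1.1) with $\bar\lambda$ in place of $\lambda$. Space-time norms are taken over $[0,T]$ with $T\le1$. Put

$$
\Gamma F(t)=i\lambda\int_0^te^{i(t-\tau)L}F(\tau)\,d\tau .
$$

We use the linear Strichartz estimates of Pausader [P], which rest on [BKS, KT]. For admissible pairs $(a,b)$ and $(\tilde a,\tilde b)$, uniformly in $T\le1$,

$$
\|e^{itL}\psi\|_{L^aL^b}\le C\|\psi\|_2,\qquad \|\Gamma F\|_{L^aL^b}\le C\|F\|_{L^{\tilde a'}L^{\tilde b'}} .
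$$

Moreover, $\Gamma F\in C([0,T],L^2)$ when the last norm is finite.

### 5.1. Basic estimates

Set

$$
p=2\alpha+2,\qquad q=\frac{16(\alpha+1)}{N\alpha},\qquad r=\frac{4(\alpha+1)}{\alpha+2}.
$$

The hypothesis $(N-8)\alpha\le8$ gives $q\ge2$ and $H^4\subset L^p$. The pair $(q,r)$ is admissible, $2<r<p$, and

$$
\frac1{r'}=\frac\alpha p+\frac1r,\qquad \frac12=\frac\alpha p+\frac1p . \tag{5.1}
$$

Let $Y=L^\infty L^2\cap L^qL^r$, with the sum of the two norms. The equation reads $u_t=G(u)$, where $G(u)=iLu+i\lambda f(u)$. The map $G:H^4\to L^2$ is Lipschitz on bounded sets.

For a small $\eta\in(0,1)$, fixed below, and for $R>0$, let

$$
\Sigma_R=\{\phi\in H^4:\ \|(|\phi|-R)_+\|_p\le\eta\}.
$$

The quantity $\|(|\phi|-R)_+\|_p$ is $1$-Lipschitz in $\phi\in L^p$ and decreases to $0$ as $R\to\infty$. Hence each of the following subsets of $H^4$ lies in some $\Sigma_R$:

* **(i)** the closed $\delta_0$-neighbourhood of a compact set, where $\delta_0>0$ depends only on $\eta,N,\alpha$;
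* **(ii)** a set of functions dominated by a single $L^p$ function;
* **(iii)** a bounded set, provided $(N-8)\alpha<8$.

For (iii), use $H^4\subset L^{p_1}$ for some $p_1>p$, together with $(|\phi|-R)_+^p\le R^{p-p_1}|\phi|^{p_1}$.

Below, $C$ depends only on $N,\alpha,\lambda,\mu$, while $C_R$ may also depend on $R$. If $\phi\in\Sigma_R$, then $|\phi|^\alpha\le C_R+W$ with $\|W\|_{p/\alpha}\le C\eta^\alpha$.

Suppose that $u$ and $v$ take values in $\Sigma_R$ and that
$$|F|\le(\alpha+1)(|u|^\alpha+|v|^\alpha)|y|.$$
This covers $F=f(u)-f(v)$ with $y=u-v$, and also $F=f'(u)y$. Split $F$ according to the bound on $|u|^\alpha$ and $|v|^\alpha$. Estimating the first part in $L^1L^2$ and the second in $L^{q'}L^{r'}$, and using (5.1) and $q'\le q$, we get

$$
\|\Gamma F\|_Y\le C_RT\|y\|_{L^\infty L^2}+C\eta^\alpha\|y\|_{L^qL^r}. \tag{5.2}
$$

Likewise, for $\phi,\tilde\phi\in\Sigma_R$,

$$
\|f(\phi)-f(\tilde\phi)\|_2\le C_R\|\phi-\tilde\phi\|_2+C\eta^\alpha\|\phi-\tilde\phi\|_{H^4}. \tag{5.3}
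$$

Fix $\eta$ so small that each of the finitely many factors $C\eta^\alpha$ arising in this section is at most $\frac14$. By (5.2), there is $T_R\in(0,1]$ such that

$$
\|\Gamma F\|_Y\le\tfrac12\|y\|_Y\qquad(T\le T_R). \tag{5.4}
$$

Since $\|\phi\|_{H^4}\le C(\|L\phi\|_2+\|\phi\|_2)$, estimate (5.3) also gives

$$
\|\phi-\tilde\phi\|_{H^4}\le C\|G(\phi)-G(\tilde\phi)\|_2+C_R\|\phi-\tilde\phi\|_2\qquad(\phi,\tilde\phi\in\Sigma_R). \tag{5.5}
$$

Finally, let $u\in L^\infty H^4$ with $u_t\in Y$ and $u(0)=\phi$. By (5.1) and the chain rule, $f(u)\in W^{1,q}((0,T),L^{r'})$. Write $\Gamma F(t)=i\lambda\int_0^te^{i\tau L}F(t-\tau)\,d\tau$ and differentiate in $H^{-4}\supset L^{r'}$. This shows that $v=e^{itL}\phi+\Gamma f(u)$ satisfies

$$
v_t=iLv+i\lambda f(u)=e^{itL}G(\phi)+\Gamma\big(f'(u)u_t\big). \tag{5.6}
$$

### 5.2. Uniqueness and existence

Two solutions in $C([0,T],H^4)$ belong to $Y$. By (i), they take values in a common $\Sigma_R$. If their data agree, then (5.4) shows that they agree on successive intervals of length $T_R$. This proves uniqueness.

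For existence, suppose that the closed $H^4$-ball of radius $\delta$ about $\phi$ lies in $\Sigma_R$. Put $\psi=G(\phi)$ and

$$
\omega=\|e^{itL}\psi\|_{L^qL^r}+\|e^{itL}\psi-\psi\|_{L^\infty L^2}.
$$

Let $\mathcal K$ be the set of $u$ with $u(0)=\phi$ and

$$
\mathcal N(u):=\|u-\phi\|_{L^\infty H^4}+\|u_t-e^{itL}\psi\|_Y\le\delta .
$$

By weak-$*$ lower semicontinuity of the norms, $\mathcal K$ is complete for the metric of $Y$. For $u\in\mathcal K$ we have

$$
\|u_t\|_{L^\infty L^2}\le\|\psi\|_2+\delta,\qquad \|u_t\|_{L^qL^r}\le\omega+\delta,\qquad \|u-\phi\|_{L^\infty L^2}\le T(\|\psi\|_2+\delta).
$$

Let $v=e^{itL}\phi+\Gamma f(u)$. By (5.6) and (5.2),

$$
\|v_t-e^{itL}\psi\|_Y\le C_RT(\|\psi\|_2+\delta)+C\eta^\alpha(\omega+\delta).
$$

Moreover, $\|v-\phi\|_{L^\infty L^2}\le T\|v_t\|_{L^\infty L^2}$ and
$$L(v-\phi)=-i(v_t-\psi)-\lambda\big(f(u)-f(\phi)\big).$$
Combining these with (5.3), we obtain

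$$
\mathcal N(v)\le C\omega+C_RT(\|\psi\|_2+\delta)+C\eta^\alpha\delta . \tag{5.7}
$$

The function $u^0=\phi+\int_0^te^{i\tau L}\psi\,d\tau$ satisfies the same bound, because $L(u^0-\phi)=-i(e^{itL}\psi-\psi)$. Now suppose, with the constants of (5.7), that

$$
T\le T_R,\qquad C\omega+C_RT(\|\psi\|_2+\delta)\le\delta/2 . \tag{5.8}
$$

Then $u^0\in\mathcal K$, and $u\mapsto v$ maps $\mathcal K$ into itself. By (5.4), it is a contraction. Its fixed point $u$ has $u,u_t\in C([0,T],L^2)$ and $u_t=G(u)$. By (5.5), $u\in C([0,T],H^4)$.

Condition (5.8) can be met uniformly in two situations.

* **Near a compact set $\mathcal C\subset H^4$.** Take $\delta=\delta_0/2$ and take $R$ from (i). The quantity $\omega$ is Lipschitz in $\psi\in L^2$, uniformly in $T$. For each $\psi$ it tends to $0$ as $T\to0$, since $q<\infty$. So one $T$ works for all $\phi$ in a neighbourhood of $\mathcal C$.
* **On a bounded set, if $(N-8)\alpha<8$.** Since $\omega\le C\|\psi\|_2$, we can choose $\delta$ so large that $C\omega\le\delta/4$ on the set. Then take $R$ from (iii), and finally take $T$ small.

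The first observation and uniqueness give the maximal solution. They also show that $u_t\in L^q_{\rm loc}L^r$, so $f(u)\in W^{1,q'}_{\rm loc}L^{r'}$. The Strichartz estimates and (5.6) now give assertion 2.

The second observation gives the subcritical case of assertion 1. Indeed, if $\|u(t_k)\|_{H^4}$ were bounded along a sequence $t_k\uparrow T^*<\infty$, we could restart at $t_k$ for large $k$ and continue past $T^*$.

### 5.3. The critical blow-up criterion

Let $(N-8)\alpha=8$, so that $\gamma=\alpha+2$. Define $\rho$ by $\frac1\rho=\frac12-\frac{2(N-8)}{N(N-4)}$. Then $(\gamma,\rho)$ is admissible, and

$$
\frac1{\rho'}=\frac\alpha\nu+\frac1\rho,\qquad \frac\gamma p=\frac{\alpha+1}\nu+\frac1\rho .
$$

Suppose that $T^*<\infty$ and $u\in L^\gamma((0,T^*),L^\nu)$. After a time translation, we may assume that $T^*\le1$ and that this norm is as small as we like. For $T<T^*$, (5.6) and Hölder's inequality give

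$$
\|u_t\|_{L^\gamma L^\rho}\le C\|u_t(0)\|_2+C\|u\|_{L^\gamma L^\nu}^\alpha\|u_t\|_{L^\gamma L^\rho}.
$$

Hence $u_t\in L^\gamma((0,T^*),L^\rho)$ and $f'(u)u_t\in L^{\gamma'}((0,T^*),L^{\rho'})$. By (5.6), $u_t=G(u)$ has a limit in $L^2$ at $T^*$, and therefore so does $u$. Furthermore,

$$
|u(t)|^\gamma\le|u(0)|^\gamma+\gamma\int_0^{T^*}|u|^{\alpha+1}|u_t|\,d\tau\qquad(0\le t<T^*). \tag{5.9}
$$

The right side lies in $L^{p/\gamma}$ by the inequalities of Minkowski and Hölder. By (ii), $u$ stays in a single $\Sigma_R$. Then (5.5) shows that $u(t)$ converges in $H^4$ as $t\uparrow T^*$. Restarting from this limit contradicts maximality, and assertion 1 is proved.

### 5.4. Continuous dependence

Fix $T_0<T^*$. Take the $T$ and $R$ that work in a neighbourhood of the compact set $u([0,T_0])$. It suffices to prove convergence on one interval of length at most $T$, since the argument can then be repeated finitely many times.

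For large $k$, the solutions $u_k$ exist on this interval, take values in $\Sigma_R$, and are bounded in $L^\infty H^4$. Put $m_k=f'(u_k)-f'(u)$. By (5.4) and (5.6),

$$
\begin{aligned}
\|u_k-u\|_Y&\le C\|\phi_k-\phi\|_2,\\
\|\partial_t(u_k-u)\|_Y&\le C\|G(\phi_k)-G(\phi)\|_2+C\|m_ku_t\|_{L^{q'}L^{r'}} .
\end{aligned}
$$

The $m_k$ are bounded in $L^\infty L^{p/\alpha}$, and by the first estimate they tend to $0$ locally in measure. Since $p/\alpha>2$, they tend to $0$ in $L^2$ of every bounded subset of $[0,T]\times\mathbb R^N$.

Because $q',r'\le2$, it follows that $m_ky\to0$ in $L^{q'}L^{r'}$ whenever $y$ is bounded and compactly supported. Such $y$ are dense in $L^qL^r$. By (5.1), the maps $y\mapsto m_ky$ are uniformly bounded from $L^qL^r$ to $L^{q'}L^{r'}$. Therefore $m_ku_t\to0$ in $L^{q'}L^{r'}$.

Thus $u_k\to u$ and $\partial_tu_k\to u_t$ in $Y$. By (5.5), $u_k\to u$ in $C([0,T],H^4)$. By (5.1), $f(u_k)\to f(u)$ in $W^{1,q'}L^{r'}$. The Strichartz estimates and (5.6) then give convergence in $W^{1,a}L^b$ for every admissible pair. This completes the proof of Theorem B. ∎

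## References

[BKS] M. Ben-Artzi, H. Koch, J.-C. Saut, *Dispersion estimates for fourth order Schrödinger equations*, C. R. Acad. Sci. Paris Sér. I 330 (2000).

[C] T. Cazenave, *Semilinear Schrödinger Equations*, Courant Lecture Notes 10, AMS, 2003.

[CFH] T. Cazenave, D. Fang, Z. Han, *Local well-posedness for the $H^2$-critical nonlinear Schrödinger equation*, arXiv:1304.5564.

[CHM] T. Cazenave, Z. Han, Y. Martel, *Blowup on an arbitrary compact set for a Schrödinger equation with nonlinear source term*, arXiv:1906.02983.

[CHN] T. Cazenave, Z. Han, I. Naumkin, *Asymptotic behavior for a dissipative nonlinear Schrödinger equation*, Nonlinear Anal. 205 (2021).

[CMZ] T. Cazenave, Y. Martel, L. Zhao, *Finite-time blowup for a Schrödinger equation with nonlinear source term*, arXiv:1805.06415.

[CN] T. Cazenave, I. Naumkin, *Local existence, global existence, and scattering for the nonlinear Schrödinger equation*, arXiv:1603.03204.

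[K] T. Kato, *On nonlinear Schrödinger equations*, Ann. Inst. H. Poincaré Phys. Théor. 46 (1987).

[KL] S. Kichenassamy, W. Littman, *Blow-up surfaces for nonlinear wave equations, I and II*, Comm. Partial Differential Equations 18 (1993).

[KM] S. Kawakami, S. Machihara, *Blowup solutions for the nonlinear Schrödinger equation with complex coefficient*, arXiv:1905.13037.

[KT] M. Keel, T. Tao, *Endpoint Strichartz estimates*, Amer. J. Math. 120 (1998).

[KV] R. Killip, M. Visan, *Smooth solutions to the nonlinear wave equation can blow up on Cantor sets*, arXiv:1103.5257.

[LZ] X. Liu, T. Zhang, *Local well-posedness and finite time blowup for fourth-order Schrödinger equation with complex coefficient*, arXiv:2010.11055.

[P] B. Pausader, *Global well-posedness for energy critical fourth-order Schrödinger equations in the radial case*, Dyn. Partial Differ. Equ. 4 (2007).

[PRR] I. Petrenko, O. Riaño, S. Roudenko, *Local well-posedness for the biharmonic nonlinear Schrödinger equation in low dimensions*, arXiv:2610.05655.
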